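\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\T}{\mathbf T}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbb A}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title[Periodic Schr\"odinger equations below $L^2$]
{Sharp local well-posedness below $L^2$ for periodic Schr\"odinger equations with homogeneous polynomial nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find all dimensions $d$, homogeneous polynomials $F$ in $u,\bar u$ and indices $s<0$ for which $u_t-i\Delta u=F(u)$ is locally well-posed in $H^s(\T^d)$. There are five families, and in each of them the endpoint is attained. In particular, the quadratic equations with $F=au^2+c\bar u^2$ are well-posed on the circle exactly for $s\geq -1$, which completes the periodic theory begun by Kenig, Ponce and Vega. On $\T^2$ the threshold for $\bar u^2$ is $-\frac23$, whereas on the plane it is $-1$. The main tools are two normal forms. One of them is a Miura-type map, which converts the quadratic equation in $H^{-1}(\T)$ into an equation of cubic type in $L^2(\T)$.
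\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the initial value problem
\begin{equation}\label{nls}
\left|
\begin{array}{l}
u_t-i\Delta u=F(u),\qquad (t,x)\in\R_+\times\T^d,\\
u(0,x)=\phi(x)\in H^s(\T^d),
\end{array}\right.
\end{equation}
where $F(u)=\sum_{j=0}^p c_ju^j\bar u^{p-j}$ is a nonzero polynomial of degree $p\geq2$ with complex coefficients. The scaling index is $s_c=\frac d2-\frac2{p-1}$. We ask when \eqref{nls} can be solved with $s<0$.

The question goes back to Kenig, Ponce and Vega, \cite{KPV}, who found that the answer depends on the placement of the complex conjugates. On the line they reached $s>-3/4$ for $u^2$ and $\bar u^2$, and $s>-1/4$ for $u\bar u$. These Euclidean problems are now understood. The optimal range is $s\geq-1$ for $u^2$ (Bejenaru and Tao, \cite{BT}) and for $\bar u^2$ (Kishimoto, \cite{K1}), and $s\geq-1/4$ for $u\bar u$ (Kishimoto and Tsugawa, \cite{KT}). On $\R^2$, both $u^2$ and $\bar u^2$ are well-posed in the whole subcritical range $s>-1$, \cite{BDS}, \cite{K1}.

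The periodic theory has remained incomplete. Bourgain, \cite{Bour}, solved the quadratic and cubic equations in $L^2(\T)$, and Liu and Oh, \cite{LO}, treated $u\bar u$ in $L^2(\T^2)$. Below $L^2$, the paper \cite{KPV} gives $s>-1/2$ for $u^2$ and $\bar u^2$ on the circle. Gr\"unrock, \cite{Gr}, obtained $s>-1/3$ for $\bar u^3$ and $s>-1/6$ for $\bar u^4$ on $\T$. For $\bar u^2$ he obtained $s>-1/2$ on $\T^2$ and $s>-3/10$ on $\T^3$. Liu, \cite{Liu}, lowered the bound for $\bar u^2$ to $s>-2/3$ on $\T$ and $\T^2$. In the opposite direction, Christ, Colliander and Tao, \cite{CCT}, showed that gauge invariant equations on the circle are ill-posed for $s<0$. Kishimoto, \cite{K3}, following Iwabuchi and Ogawa, \cite{IO}, proved norm inflation in a number of cases. These include $s<\min(0,s_c)$, and $s<-1$ for $u^2$ and $\bar u^2$ on $\T$. To our knowledge, the gaps between the positive and the negative results have stayed open.

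The quadratic problem on the circle is also the model for the ``good'' Boussinesq equation. For that equation, Oh and Stefanov, \cite{OS}, went past the range of the bilinear $X^{s,b}$ estimates by writing the solution as a free wave, plus a normal form in the sense of Shatah, \cite{Sh}, plus a smoother remainder. Kishimoto, \cite{K2}, then found the sharp Boussinesq threshold. In his table of known results, \cite[Table 1]{K2}, the periodic Schr\"odinger equations with $u^2$ and $\bar u^2$ form the one entry for which no sharp result was available afterwards. We settle that entry, and all the other cases of \eqref{nls} with $s<0$, with the method of \cite{OS} as our starting point.

Let us fix the terminology. We put the normalized measure on $\T^d=(\R/2\pi\Z)^d$, write $f=\sum_{\xi}\hat f(\xi)e^{i\xi\cdot x}$ and $\|f\|_{H^s}=\|\langle\xi\rangle^s\hat f\|_{l^2}$, and abbreviate $C([0,T];H^s)$ to $C_TH^s$. Smooth data give unique local smooth solutions. We call \eqref{nls} \emph{locally well-posed in $H^s$} if every point of $H^s$ has an open neighborhood $\cU$ and a time $T>0$ such that
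\begin{itemize}
\item the solutions with data in $\cU\cap C^\infty$ exist on $[0,T]$;
\item the data-to-solution map extends continuously to $\cU\to C_TH^s$.
\end{itemize}
Rough solutions are thus the unique limits of smooth ones. By \emph{norm inflation} we mean that there are smooth solutions $u_n$ and times $t_n\to0$ with $\|u_n(0)\|_{H^s}\to0$ and $\|u_n(t_n)\|_{H^s}\to\infty$.

\begin{theorem}\label{main}
Let $d\geq1$, $p\geq2$ and $s<0$. The problem \eqref{nls} is locally well-posed in $H^s(\T^d)$ if and only if $(d,F)$ is one of the following and $s\geq s_*$:
\[
\begin{array}{c|c|c|c}
 & d & F & s_*\\ \hline
\mathrm{(a)} & 1 & au^2+c\bar u^2 & -1\\
\mathrm{(b)} & 2 & c\bar u^2 & -2/3\\
\mathrm{(c)} & 1 & c\bar u^3 & -2/5\\
\mathrm{(d)} & 3 & c\bar u^2 & -1/2\\
\mathrm{(e)} & 1 & c\bar u^4 & -1/6
\end{array}
\]
In $H^{s_*}$ the data-to-solution map is real analytic. In the cases {\rm(a)--(c)}, the existence time can be chosen to depend only on $\|\phi\|_{H^{s_*}}$. In the cases {\rm(b)} and {\rm(c)},
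\begin{equation}\label{smoothing}
u-e^{it\Delta}\phi\in C_TH^{s'}\qquad\text{for all }\phi\in H^{s_*}\text{ and } s'<s_*/2 .
\end{equation}
If $F=au^p+c\bar u^p$ and well-posedness fails in $H^s$, then there is norm inflation in $H^s$.
\end{theorem}

In (d) and (e), $s_*$ is the scaling index. In (b) and (c), $s_*=-\frac2{2p-1}>s_c$, and the obstruction is a resonance of order $2p-1$ which feeds the zero mode. In particular, Liu's exponent $-2/3$ is optimal on $\T^2$, but not on $\T$. One ingredient is very recent: in case (c), and only there, we use the loss-free Strichartz estimate of Deng, Fan, Guo, Guo and Luo, \cite{DFGGL}, stated in \eqref{lossless} below.

\section{Some preliminaries}

The letters $K,M,N,\la,\mu$ denote dyadic integers, except in Section \ref{sec:ill}. The sharp projections onto $|\xi|\leq N$ and $N/2<|\xi|\leq N$ are $P_{\leq N}$ and $P_N$, with the conventions $P_1=P_{\leq1}$ and $P_{\leq 1/2}=0$. The exponent $\ve>0$ is arbitrarily small and may change from line to line. We set
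\[
\cI f(t)=\int_0^te^{i(t-t')\Delta}f(t')\,dt'.
\]

\subsection{Reduction to the endpoint}
Write $\tau_hf=f(\cdot+h)$, and call a map \emph{equivariant} if it commutes with all $\tau_h$.

\begin{lemma}\label{le:red}
Let $-1\leq s_*<0$, and let $\cU\subset H^{s_*}$ be open and translation invariant.
\begin{enumerate}
\item A $C^\infty$ equivariant map from $\cU$ to some $C_TH^{s'}$ sends $\cU\cap C^\infty$ into $\bigcap_kC_TH^k$.
\item A Lipschitz equivariant map $S:\cU\to C_TH^{s_*}$ is continuous from $\cU\cap H^s$ to $C_TH^s$, for $s_*<s<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\phi$ is smooth, then $h\mapsto\tau_h\phi$ is a $C^\infty$ map into $\cU$. Hence the translates of the image of $\phi$ depend smoothly on $h$ in $C_TH^{s'}$, which gives (1).

For (2), let $\theta=s-s_*\in(0,1)$ and $dm=|h|^{-d-2\theta}dh$ on $|h|\leq1$. By Plancherel's theorem,
\[
\|f\|_{H^s}^2\sim\|f\|_{H^{s_*}}^2+\int\|\tau_hf-f\|^2_{H^{s_*}}\,dm .
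\]
We have $\|(\tau_h-1)S\phi\|_{C_TH^{s_*}}\lesssim\|(\tau_h-1)\phi\|_{H^{s_*}}$. So $S\phi\in C_TH^s$ for $\phi\in H^s$, by dominated convergence. Suppose that $\phi_n\to\phi$ in $H^s$. Then $\|(\tau_h-1)(S\phi_n-S\phi)\|_{C_TH^{s_*}}$ tends to zero for each $h$. It is dominated by a multiple of $\|(\tau_h-1)\phi_n\|_{H^{s_*}}+\|(\tau_h-1)\phi\|_{H^{s_*}}$, which converges in $L^2(dm)$. It therefore tends to zero in $L^2(dm)$.
\end{proof}

For the positive part of Theorem \ref{main}, it is thus enough to cover $H^{s_*}$ by such sets $\cU$, and to construct on each of them a Lipschitz, real analytic, equivariant map which gives the solution when the data are smooth.

\subsection{Construction of the normal forms: the quadratic case on the circle}\label{sec:nf1}
Let $d=1$, $F(f,g)=afg+c\bar f\bar g$ and $F(u)=F(u,u)$. For a symbol $m$, put
\[
\La_m(f,g)=\sum_{\eta_1,\eta_2}m(\eta_1,\eta_2)\hat f(\eta_1)\hat g(\eta_2)e^{i(\eta_1+\eta_2)x}.
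\]
We write $m\in S^k$ if $|\nabla^jm(\eta)|\lesssim_j\langle\eta\rangle^{k-j}$ on $\R^2$ for all $j$. With $\omega=1+\eta_1^2+\eta_2^2+(\eta_1+\eta_2)^2$, let
\[
\beta=\frac{\eta_1\eta_2}{\omega},\qquad
\gamma=\frac{1+(\eta_1+\eta_2)^2}{\omega},\qquad
\nu(\zeta,\eta_3)=\frac{\eta_3}{1+\zeta^2+(\zeta+\eta_3)^2}.
\]
Then $\beta,\gamma\in S^0$ and $\nu\in S^{-1}$. For a parameter $\kappa\geq1$, we substitute
\begin{equation}\label{miura}
u=V_x+\kappa V+B(V),\qquad B=B_2+B_3,
\end{equation}
where
\begin{align*}
B_2(V)&=\tfrac{ia}2V^2+ic\,\La_\beta(\bar V,\bar V),\\
B_3(V)&=-iac\,\La_\nu(\La_\gamma(\bar V,\bar V),V)-i|c|^2\La_\nu(\La_\gamma(V,V),\bar V).
\end{align*}
When $c=0$, \eqref{miura} has the form of Miura's transformation for KdV.

Let $B'(V)$ be the real-linear differential of $B$, and put
\[
\cH B=B'(V)[iV_{xx}]-i\p_x^2B(V).
\]
If $V_t-iV_{xx}=G$, then
\begin{equation}\label{chain}
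u_t-iu_{xx}=(\p_x+\kappa+B'(V))G+\cH B .
\end{equation}
The point of the substitution is that $F(u)-\cH B$ contains no product in which a derivative is lost, apart from one derivative outside.

\begin{lemma}\label{le:alg}
For smooth $V$, and $u$ given by \eqref{miura}, we have $F(u)-\cH B=\p_xE_1+E_0$, where
\begin{align*}
E_1&=\mathcal C(V)+\kappa F(V)+2F(V,B_3),\\
E_0&=-c\La_\beta(\bar V,\bar V)-2F(V,\p_xB_3)+F(\kappa V+B).
\end{align*}
Here $\mathcal C(V)$ is a finite sum of terms $\La_{m'}(\La_m(V_1,V_2),V_3)$, with $m,m'\in S^0$ and $V_j\in\{V,\bar V\}$.
\end{lemma}

\begin{proof}
Consider a multilinear expression whose entries have frequencies $\eta_j$, and let $\xi=\sum\eta_j$. The operation $\cH$ multiplies its symbol by $i(\xi^2-\sum\pm\eta_j^2)$, where the sign is $+$ for an entry $V$ and $-$ for an entry $\bar V$. For the two terms of $B_2$ these factors are $2i\eta_1\eta_2$ and $i(\omega-1)$. Hence
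\begin{equation}\label{HB2}
\cH B_2=F(V_x)+c\La_\beta(\bar V,\bar V).
\end{equation}
Since $\beta$ is real and even,
\begin{align*}
2F(V_x,B_2)&=\tfrac i3\p_x\big(a^2V^3-\bar ac\bar V^3\big)\\
&\quad+2iac\,\La_\beta(\bar V,\bar V)V_x-2i|c|^2\La_\beta(V,V)\bar V_x .
\end{align*}
The last two terms act on $(\bar V,\bar V,V)$ and $(V,V,\bar V)$, with symbols $-2ac\,\eta_3\beta$ and $2|c|^2\eta_3\beta$. Let $\zeta=\eta_1+\eta_2$ and $\xi=\zeta+\eta_3$. The corresponding symbols of $\cH B_3$ are
\[
2ac(\xi\zeta-\eta_1\eta_2)\gamma\nu,\qquad 2|c|^2(\xi\eta_3+\eta_1\eta_2)\gamma\nu .
\]
Now $\eta_1\eta_2\gamma\nu=\beta(1+\zeta^2)\nu=\beta(\eta_3-\xi^2\nu)$. The two differences of symbols are therefore
\[
-2ac\,\xi\,(\beta\cdot\xi\nu+\gamma\cdot\zeta\nu),\qquad
2|c|^2\xi\,(\beta\cdot\xi\nu-\gamma\cdot\eta_3\nu).
\]
As functions of $(\zeta,\eta_3)$, the symbols $\xi\nu$, $\zeta\nu$ and $\eta_3\nu$ belong to $S^0$. Thus
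\begin{equation}\label{HB3}
2F(V_x,B_2)-\cH B_3=\p_x\mathcal C(V),
\end{equation}
with $\mathcal C$ as in the statement. Finally, expand
\[
F(u)=F(V_x)+2F(V_x,B_2)+2F(V_x,B_3)+\kappa\p_xF(V)+F(\kappa V+B),
\]
and use \eqref{HB2}, \eqref{HB3} and $F(V_x,B_3)=\p_xF(V,B_3)-F(V,\p_xB_3)$.
\end{proof}

\subsection{Construction of the normal forms: the cases (b) and (c)}\label{sec:nf2}
Now $F=c\bar u^p$, and $(d,p)$ is $(2,2)$ or $(1,3)$. Set
\[
\al=-s_*=\frac2{2p-1},\qquad\si=\frac\al4 .
\]
We shall use the relations
\begin{equation}\label{num}
p\al=1+\tfrac\al2,\quad(p-1)\al=1-\tfrac\al2,\quad(p-1)d=2,\quad 2p=\tfrac{2(d+2)}d .
\end{equation}
For $\eta=(\eta_1,\dots,\eta_p)$, let $\Omega(\eta)=|\sum\eta_j|^2+\sum|\eta_j|^2$. Define
\[
W(f_1,\dots,f_p)=\sum_\eta\frac{-ic}{1+\Omega(\eta)}\prod_{j=1}^p\widehat{\bar f_j}(\eta_j)e^{i\eta_j\cdot x},\qquad W(f)=W(f,\dots,f).
\]
As in \cite{OS}, we apply the normal form to a free wave only. We also correct the data of that wave, so that the remainder starts out smoother. Put
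\begin{equation}\label{ansatz}
u=\ell+w+r,\qquad\ell=e^{it\Delta}\psi,\quad w=W(\ell),\quad\psi=\phi-W(\phi).
\end{equation}
The operator $\p_t-i\Delta$ multiplies the symbol of $w$ by $i\Omega$, so $(\p_t-i\Delta)w=F(\ell)-iw$. Hence \eqref{nls} becomes
\begin{equation}\label{req}
r=e^{it\Delta}\big(W(\phi)-W(\psi)\big)+\cI\big(F(\ell+w+r)-F(\ell)+iw\big).
\end{equation}

\subsection{Function spaces and linear estimates}
Free waves are $2\pi$-periodic in time. Unless we say otherwise, space-time norms and integrals are taken over $\T^{1+d}$. We say that $e^{i(\xi\cdot x-\tau t)}$ has time frequency $\tau$, so that $\tau=|\xi|^2$ for free waves.

We use the spaces $Y^s$ of Herr, Tataru and Tzvetkov, \cite{HTT}. For a scalar function on an interval, let
\[
\|f\|_{V^2}=\sup|f|+\sup_{t_0<\dots<t_n}\Big(\sum_k|f(t_k)-f(t_{k-1})|^2\Big)^{1/2},
\]
and put
\[
\|u\|_{Y^s}^2=\sum_\xi\langle\xi\rangle^{2s}\big\|e^{it|\xi|^2}\hat u(t,\xi)\big\|^2_{V^2}.
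\]
For time-periodic $u$ the interval is $[0,2\pi]$. For $T\leq1$, we let $Y^s_T$ be the Banach space of those $u\in C_TH^s$ for which this norm, taken on $[0,T]$, is finite. Extension by zero and then by periodicity maps $Y^s_T$ boundedly into $Y^s$. Functions with finitely many spatial modes are dense in $Y^s_T$. Note that $\|u\|^2_{Y^0}$ is additive over disjoint sets of spatial frequencies.

Fix $\chi\in C_0^\infty(-1,1)$ with $\chi(0)=1$. For $L>0$, let $Q_{\leq L}$ be the multiplier $\chi((\tau-|\xi|^2)/L)$, and let $Q_{>L}=1-Q_{\leq L}$.

\begin{lemma}\label{le:lin}
The operators $Q_{\leq L}$ are bounded on $Y^s$, uniformly in $L$, and
\begin{equation}\label{mod}
\|Q_{>L}u\|_{L^q_tL^2_x}\lesssim L^{-1/q}\|u\|_{Y^0},\qquad2\leq q\leq\infty .
\end{equation}
If the spatial frequencies of $u$ lie in a ball of radius $N$, with any center, then
\begin{equation}\label{str}
\|u\|_{L^q}\lesssim\|u\|_{Y^0}\times
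\begin{cases}N^{\frac d2-\frac{d+2}q},&q>\frac{2(d+2)}d,\\ N^\ve,&q=\frac{2(d+2)}d.\end{cases}
\end{equation}
For $f\in L^1([0,T];H^s)$,
\begin{equation}\label{dual}
\|\cI f\|_{Y^s_T}\lesssim\sup_z\Big|\int f\bar z\Big|\lesssim\|f\|_{L^1([0,T];H^s)},
\end{equation}
where $z$ has finitely many spatial modes, vanishes for $T<t<2\pi$, and satisfies $\|z\|_{Y^{-s}}\leq1$.
\end{lemma}

\begin{proof}
On each profile $e^{it|\xi|^2}\hat u(t,\xi)$, the operator $Q_{\leq L}$ is convolution with a Schwartz function of integral one at scale $1/L$. This gives the boundedness. Together with $\|f(\cdot+h)-f\|_{L^2}\lesssim|h|^{1/2}\|f\|_{V^2}$, it also gives \eqref{mod} for $q=2$. The other $q$ follow by interpolation with $q=\infty$.

For free waves, \eqref{str} is the Strichartz estimate of \cite{Bour}, \cite{BD}, \cite{KV}, combined with Galilean invariance. It passes to $Y^0$ through the embeddings $Y^0\subset V^2_\Delta\subset U^q_\Delta$, $q>2$; see \cite{HHK} and \cite[Section 2]{HTT}.

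For \eqref{dual}, choose a partition of $[0,T]$ for each of finitely many $\xi$, and dualize the $l^2$ sum of the increments. The profiles of the resulting $z$ are step functions. The $V^2$ norm of a step function is at most a constant times the $l^2$ norm of its values.
\end{proof}

We need two more facts when $d=1$. The first is
\begin{equation}\label{L4}
\begin{split}
\|e^{it\p_x^2}f\|_{L^4([0,T]\times\T)}&\lesssim T^{1/8}\|f\|_{L^2},\\
\|\cI(G_1+G_0)\|_{C_TL^2\cap L^4}&\lesssim\|G_1\|_{L^{4/3}}+\|G_0\|_{L^1_tL^2_x},
\end{split}
\end{equation}
with $T\leq1$ and all norms on $[0,T]\times\T$. This follows from Bourgain's embedding $X^{0,3/8}\subset L^4$, \cite{Bour}, duality, and the Christ--Kiselev lemma, \cite{CK}. The second is the theorem of \cite{DFGGL}:
\begin{equation}\label{lossless}
\|e^{it\p_x^2}f\|_{L^q(\T^2)}\leq C_q\|f\|_{L^2(\T)},\qquad2<q<6 .
\end{equation}

The next lemma expresses the absence of resonances for $\bar u^p$.

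\begin{lemma}\label{le:nonres}
Let $p\leq4$, and let $f_0,\dots,f_p$ be bounded functions with finitely many spatial modes. Suppose that each of them is of one of two kinds: an element of $Y^0$, or a function whose time frequencies are $\geq-K^2/100$. Suppose also that some factor of the first kind satisfies $f_j=P_Kf_j$.

Then $\int f_0\cdots f_p$ is a sum of at most $p+1$ integrals $\int f_0'\cdots f_p'$ with the following properties. Factors of the second kind are unchanged. Factors of the first kind keep their spatial frequency support and their $Y^0$ bound, up to a constant. One factor of the first kind satisfies $\|f'_k\|_{L^2}\lesssim K^{-1}\|f_k\|_{Y^0}$.
\end{lemma}

\begin{proof}
For $K=1$ there is nothing to do. Otherwise let $L=K^2/100$, and apply $Q_{\leq L}$ to every factor of the first kind. The resulting product has time frequencies at least $K^2/4-5L>0$, so its integral vanishes. Telescope the difference of the two products and use \eqref{mod}.
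\end{proof}

\section{Proof of Theorem \ref{main}: well-posedness}

We begin with the mapping properties of the two normal forms.

\begin{lemma}\label{le:B}
In the setting of Section \ref{sec:nf1}, and with norms on $\T$,
\begin{align*}
\|B_2\|_{L^2}+\|\La_\beta(\bar V,\bar V)\|_{L^2}&\lesssim\|V\|_{L^4}^2,\\
\|B_3\|_{L^2}&\lesssim\|V\|^2_{L^4}\|V\|_{L^2},\\
\|\p_xB_3\|_{L^{4/3}}+\|\mathcal C\|_{L^{4/3}}&\lesssim\|V\|^3_{L^4},\\
\|B'(V)g\|_{L^1}&\lesssim(1+\|V\|_{L^2})\|V\|_{L^2}\|g\|_{L^2},\\
\|B'(V)g\|_{L^1}&\lesssim(1+\|V\|_{L^2})\|V\|_{L^4}\|g\|_{L^{4/3}} .
\end{align*}
The underlying multilinear operators obey the corresponding bounds with distinct entries.
\end{lemma}

\begin{proof}
If $m\in S^0$, then $\La_m:L^{q_1}\times L^{q_2}\to L^q$ whenever $1<q_1,q_2<\infty$ and $\frac1q=\frac1{q_1}+\frac1{q_2}\leq1$. This is the Coifman--Meyer theorem, \cite{CM}, transferred to the circle, \cite{FS}. Moreover,
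\begin{equation}\label{nu}
\La_\nu:\quad L^2\times L^2\to L^2,\qquad L^1\times L^2\to L^1,\qquad L^{4/3}\times L^{4/3}\to L^1 .
\end{equation}
Indeed, a smooth piece of $\nu$ at distance $\sim N$ from the origin has a kernel of $L^1$ norm $O(N^{-1})$. Bernstein's inequality moves the second entry from $L^2$ to $L^\infty$, or from $L^{4/3}$ to $L^4$, at the cost $N^{1/2}$. H\"older's inequality and summation in $N$ give \eqref{nu}.

Since $\p_x\La_\nu$ has its symbol in $S^0$, all the claims follow by composing these bounds. In the last claim, when $g$ is the outer entry of $B_3$, use $\La_\gamma:L^2\times L^4\to L^{4/3}$ and the third bound in \eqref{nu}. In all the other terms of $B_3'(V)g$, place the output of $\La_\gamma$ in $L^1$.
\end{proof}

In the setting of Section \ref{sec:nf2}, write $\ell_N=P_N\ell$ and
\[
w_N=W(P_{\leq N}\ell)-W(P_{\leq N/2}\ell).
\]
Thus $w=\sum_Nw_N$, where $N$ is the size of the largest \emph{input} frequency. The frequencies of $w_N$ satisfy $|\xi|\leq pN$ and $-pN^2\leq\tau\leq0$.

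\begin{lemma}\label{le:W}
If $\al_j\geq0$, $0\leq\theta<d/2$ and $\sum\al_j<1+\theta$, then $W$ is bounded from $\prod_jH^{-\al_j}$ to $H^{-\theta}$. Moreover, for $q\geq p$,
\begin{equation}\label{wq}
\|w_N\|_{L^{q/p}}\lesssim N^{-2}\|\ell_N\|_{L^q}\Big(\sum_{M\leq N}\|\ell_M\|_{L^q}\Big)^{p-1}.
\end{equation}
In particular,
\begin{equation}\label{w2}
\|w_N\|_{L^2}\lesssim N^{\frac\al2-1+\ve}\|\psi\|^p_{H^{-\al}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $K=\max N_j$. The Fourier coefficients of $W(P_{N_1}f_1,\dots,P_{N_p}f_p)$ vanish for $|\xi|>pK$. By Young's inequality they are $O(K^{-2+(p-2)d/2}\prod\|P_{N_j}f_j\|_{L^2})$. By \eqref{num}, the $H^{-\theta}$ norm is then $O(K^{-1-\theta}\prod\|P_{N_j}f_j\|_{L^2})$. The first claim follows by summation.

Next, $w_N$ is a sum of $p$ terms, each with one entry $\ell_N$ and the other entries $P_{\leq N}\ell$ or $P_{\leq N/2}\ell$. On the relevant frequencies, $(1+\Omega)^{-1}$ agrees with a symbol whose kernel has $L^1$ norm $O(N^{-2})$. Minkowski's and H\"older's inequalities give \eqref{wq}. For \eqref{w2}, take $q=2p$ and use \eqref{str} and \eqref{num}.
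\end{proof}

\subsection{The quadratic equations in $H^{-1}(\T)$}
Let $\cU=\{\|\phi\|_{H^{-1}}<\rho\}$, $J=\p_x+\kappa$ and $\cK(V)=J^{-1}B'(V)$. We have
\[
\|J^{-1}f\|_{L^2}\leq\|f\|_{H^{-1}},\qquad\|J^{-1}f\|_{L^2}\lesssim\kappa^{-1/2}\|f\|_{L^1}.
\]
By Lemma \ref{le:B}, we may fix $\kappa=\kappa(\rho)$ so that
\begin{equation}\label{Ksmall}
\|\cK(V)\|_{L^2\to L^2}\leq\tfrac12\qquad\text{whenever }\|V\|_{L^2}\leq4\rho .
\end{equation}
For $\phi\in\cU$, the map $V\mapsto J^{-1}(\phi-B(V))$ is then a contraction of the closed ball of radius $2\rho$ in $L^2$. Its fixed point $V_0$ satisfies $JV_0+B(V_0)=\phi$.

By \eqref{chain} and Lemma \ref{le:alg}, $u$ solves the equation if $(1+\cK(V))G=J^{-1}(\p_xE_1+E_0)$. This holds for $G=G_1+G_0$, where
\[
G_1=J^{-1}\p_xE_1,\qquad G_0=(1+\cK(V))^{-1}\big(J^{-1}E_0-\cK(V)G_1\big).
\]
We therefore solve
\begin{equation}\label{Veq}
V=e^{it\p_x^2}V_0+\cI\big(G_1(V)+G_0(V)\big)
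\end{equation}
in the subset of $C_TL^2\cap L^4([0,T]\times\T)$ given by $\|V\|_{C_TL^2}\leq3\rho$ and $\|V\|_{L^4}\leq\de$. Here $T,\de\leq1$.

The operator $J^{-1}\p_x=1-\kappa J^{-1}$ is bounded on $L^{4/3}$. By Lemma \ref{le:B}, each multilinear term of $G_1$ is bounded in $L^{4/3}_x$, with two or three entries measured in $L^4_x$ and the rest in $L^2_x$. Each term of $J^{-1}E_0-\cK(V)G_1$ is bounded in $L^2_x$, with two, three or four entries in $L^4_x$ and the rest in $L^2_x$. By \eqref{Ksmall}, the operator $(1+\cK(V))^{-1}$ on $L^2$ is a bounded, Lipschitz and analytic function of $V$ for $\|V\|_{L^2}<4\rho$.

H\"older's inequality in time now shows that, on our set, the map
\[
V\mapsto(G_1,G_0)\in L^{4/3}\times L^1_tL^2_x
\]
has size $O_\rho(\de^2)$ and Lipschitz constant $O_\rho(\de)$. Choose $\de=\de(\rho)$ small, and then $T$ with $T^{1/8}\rho\ll\de$. By \eqref{L4}, the right side of \eqref{Veq} is a contraction.

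Both contractions are analytic and equivariant. Hence $\phi\mapsto V$ is Lipschitz, equivariant and, by the implicit function theorem, analytic. The same is true of $\phi\mapsto u=JV+B(V)\in C_TH^{-1}$, because $B$ is a bounded polynomial map from $L^2$ to $L^1\subset H^{-1}$. If $\phi$ is smooth, then $V\in\bigcap_kC_TH^k$ by Lemma \ref{le:red}, and $V_t\in C_TL^2$ by \eqref{Veq}. This justifies \eqref{chain}, so $u$ is the smooth solution of \eqref{nls}. Case (a) is proved.

\subsection{Reducing the other cases to multilinear estimates}
In the next three lemmas, all functions have finitely many spatial modes. The first two concern (b) and (c). In them $\psi$ is arbitrary, $\ell=e^{it\Delta}\psi$ and $w=W(\ell)$.

\begin{lemma}\label{le:easy}
There is $\theta>0$ with the following property. Let $j+k+m=p$, and suppose that $\ell^jw^kr^m$ is neither $\ell^p$ nor $\ell^{p-1}w$. If $z$ vanishes for $T<t<2\pi$, then
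\[
\Big|\int\ell^jw^kr^mz\Big|\lesssim T^\theta\|\psi\|_{H^{-\al}}^{j+pk}\|r\|^m_{Y^{-\si}}\|z\|_{Y^\si}.
\]
\end{lemma}

The term $\ell^p$ has been removed from \eqref{req}. The other exceptional term is the one that determines $s_*$.

\begin{lemma}\label{le:border}
We have
\[
\Big|\int\ell^{p-1}wz\Big|\lesssim\|\psi\|^{2p-1}_{H^{-\al}}\|z\|_{Y^\si}.
\]
\end{lemma}

In the two scale-critical cases no normal form is needed.

\begin{lemma}\label{le:crit}
If $(d,p)$ is $(3,2)$ or $(1,4)$, then
\[
\Big|\int u_0u_1\cdots u_p\Big|\lesssim\|u_0\|_{Y^{-s_*}}\prod_{j=1}^p\|u_j\|_{Y^{s_*}}.
\]
\end{lemma}

Let us finish the proof of well-posedness, assuming these lemmas. By \eqref{dual}, complex conjugation, polarization and density, each Duhamel term that they cover extends to a bounded polynomial map. The extension agrees with the usual expression on spatially smooth functions.

\textbf{Cases (b) and (c).} Let $\cU=\{\|\phi\|_{H^{-\al}}<\rho\}$. By Lemma \ref{le:W} and \eqref{num},
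\begin{equation}\label{Wmap}
W:H^{-\al}\to H^{s'}\qquad\text{for every }s'<-\al/2 .
\end{equation}
In particular, $\psi\in H^{-\al}$ and $\phi-\psi\in H^{-(\al+\si)/2}$. The difference $W(\phi)-W(\psi)$ is a sum of terms with one entry $\phi-\psi$. Since $(p-1)\al+\frac{\al+\si}2<1+\si$, it lies in $H^{-\si}$.

Consider the right side of \eqref{req} in $Y^{-\si}_T$. By the preceding paragraph, \eqref{w2} and Lemmas \ref{le:easy} and \ref{le:border}, the terms without $r$ have total norm at most some $A=A(\rho)$, for all $T\leq1$. On the ball of radius $2A$, the other terms have size and Lipschitz constant $O_\rho(T^\theta)$, by Lemma \ref{le:easy}. So we have a contraction for small $T=T(\rho)$.

As before, $\phi\mapsto r$ and $\phi\mapsto u=\ell+w+r\in C_TH^{-\al}$ are Lipschitz, analytic and equivariant. For smooth $\phi$, Lemma \ref{le:red} shows that $r$ is smooth in $x$, so $u$ is the smooth solution. Finally,
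\[
u-e^{it\Delta}\phi=-e^{it\Delta}W(\phi)+W(\ell)+r,
\]
and \eqref{smoothing} follows from \eqref{Wmap}.

\textbf{Cases (d) and (e).} Given $\rho$, let $\de=\de(\rho)$ be small, and put
\[
\cU=\{\|\phi\|_{H^{s_*}}<\rho,\ \|\phi-P_{\leq N}\phi\|_{H^{s_*}}<\de\}.
\]
As $\rho$ and $N$ vary, these sets cover $H^{s_*}$. Write $u=e^{it\Delta}P_{\leq N}\phi+r$, and consider
\[
r=e^{it\Delta}(\phi-P_{\leq N}\phi)+\cI F\big(e^{it\Delta}P_{\leq N}\phi+r\big),\qquad\|r\|_{Y^{s_*}_T}\leq2\de .
\]
By Lemma \ref{le:crit}, the terms of degree at least two in $r$ have size $O_\rho(\de^2)$ and Lipschitz constant $O_\rho(\de)$, uniformly in $N$. Smooth functions are multipliers of $H^{s_*}$. So by \eqref{dual}, the other Duhamel terms have size and Lipschitz constant $O_{\rho,N}(T)$. We get a contraction for small $T=T(\rho,N)$, and conclude as above.

\medskip
\textbf{Remarks:}
\begin{itemize}
\item A wave of frequency $N$ and unit $H^s$ norm has amplitude $N^{-s}$. Hence $\ell^{p-1}w$ can force the zero mode at the rate $N^{-(2p-1)s-2}$. This explains the value of $s_*$ in (b) and (c); see Section \ref{sec:zero}.
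\item For $p=2$, that interaction needs two nonzero orthogonal frequencies. There are none on the circle, which is why (a) goes further than (b).
\end{itemize}

\section{Proof of the multilinear estimates}

In the proofs of Lemmas \ref{le:easy} and \ref{le:border}, we normalize the norms of $\psi$, $r$ and $z$ to be one. We set $b_N=N^{-\al}\|P_N\psi\|_{L^2}$, so that $\sum b_N^2\lesssim1$. Since $(d+2)(\frac12-\frac1{2p})=1$, Bernstein's inequality in $t$ and $x$ together with \eqref{w2} gives
\begin{equation}\label{wbern}
\|w_N\|_{L^{2p}_tL^q_x}\lesssim N^{\frac\al2-d(\frac1q-\frac1{2p})+\ve},\qquad2\leq q\leq2p .
\end{equation}

\subsection{Proof of Lemma \ref{le:easy}}
Split the factors into the blocks $\ell_N$, $w_N$, $P_Nr$ and $P_Nz$. Give these blocks the weights $N^\al$, $N^{\al/2}$, $N^\si$ and $1$, respectively. By \eqref{str} and \eqref{wbern}, the $L^{2p}$ norm of a block is $O(N^\ve)$ times its weight.

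Fix one block from each factor. Let $I$ be the integral of their product, $K$ their largest index, and $\Pi$ the product of their weights. We claim that
\[
|I|\lesssim K^{-1+\ve}\Pi .
\]
If some block $w_N$ has $N\geq K/20$, place it in $L^2$ using \eqref{w2}, and place the other $p$ blocks in $L^{2p}$. Otherwise every $w_N$ has time frequencies $\geq-K^2/100$, and the index $K$ belongs to a block of $\ell$, $r$ or $z$. Then Lemma \ref{le:nonres} supplies a factor which gains $K^{-1}$ in $L^2$, and the others again go in $L^{2p}$. This proves the claim.

For the monomials under consideration, $\Pi\leq K^{(p-1)\al+\si}=K^{1-\al/4}$. Thus $|I|\lesssim K^{-\al/4+\ve}$. Pointwise bounds on the blocks and the support of $z$ also give $|I|\lesssim TK^{C}$. A geometric mean of the two estimates is $T^\theta K^{-\al/8}$ for some $\theta>0$. This is summable over all choices of blocks.

\subsection{Proof of Lemma \ref{le:border}}
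Write $\ell^{p-1}=\sum_Ng_N$, where $g_N=(P_{\leq N}\ell)^{p-1}-(P_{\leq N/2}\ell)^{p-1}$. For $q\geq p$,
\begin{equation}\label{gq}
\|g_N\|_{L^{q/(p-1)}}\lesssim\|\ell_N\|_{L^q}\Big(\sum_{M\leq N}\|\ell_M\|_{L^q}\Big)^{p-2}.
\end{equation}
We have to sum $\int g_Nw_\la z$ over $N$ and $\la$.

\textbf{Case 1: $N\geq8\la$.} The time frequencies of $g_Nw_\la$ are at least $N^2/4-p\la^2\geq N^2/5$. Only the part of $z$ with $\tau\leq-N^2/5$ contributes, so we may replace $z$ by $Q_{>N^2/5}z$. By \eqref{mod}, this function has norm $O(N^{-1})$ in $L^2_tH^\si_x$.

Define $q\in(2,2p)$ by $\frac1q=\frac1{2p}+\frac\si d$. Sobolev's and H\"older's inequalities, followed by \eqref{wbern}, \eqref{gq} and \eqref{str}, give
\begin{align*}
\Big|\int g_Nw_\la z\Big|&\lesssim N^{-1}\|w_\la\|_{L^{2p}_tL^q_x}\|g_N\|_{L^{2p/(p-1)}}\\
&\lesssim N^{-1}\la^{\frac\al2-\si+\ve}N^{1-\frac\al2+\ve}\lesssim N^{-\si+2\ve}.
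\end{align*}
This is summable.

\textbf{Case 2: $N\leq4\la$ and $(d,p)=(1,3)$.} Take $q<6$ so close to $6$ that \eqref{str} yields $Y^\si\subset L^{q/(q-5)}$. By \eqref{lossless}, $\|\ell_M\|_{L^q}\lesssim M^{2/5}b_M$. Hence \eqref{wq} and \eqref{gq} give
\[
\sum_{N\leq4\la}\Big|\int g_Nw_\la z\Big|\lesssim\sum_{N\leq4\la}\|g_N\|_{L^{q/2}}\|w_\la\|_{L^{q/3}}
\lesssim\sum_{N\leq4\la}\Big(\frac N\la\Big)^{4/5}b_Nb_\la\lesssim1 .
\]

\textbf{Case 3: $N\leq4\la$ and $(d,p)=(2,2)$.} Here $g_N=\ell_N$, and $w_\la$ is a sum of the terms $W(\ell_M,\ell_\la)$, $M\leq\la$, with coefficients $1$ or $2$. A direct use of \eqref{str} would lose $\la^\ve$. We move this loss to the frequency of $z$, where it is harmless.

Let $Z_\mu=P_{\leq\mu}Q_{\leq\mu^2}z$. By \eqref{str}, \eqref{mod} and Bernstein's inequality,
\[
\|z-Z_\mu\|_{L^4}\lesssim\sum_{K>\mu}K^{-\si+\ve}+\sum_{K\leq\mu}K^{\frac12-\si}\mu^{-\frac12}\lesssim\mu^{-\si+\ve}.
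\]
So $z=\sum_\mu z^\mu$ in $L^4$, where $z^1=Z_1$ and $z^\mu=Z_\mu-Z_{\mu/2}$. The function $z^\mu$ has frequencies $|\xi|\leq\mu$, $|\tau|\leq2\mu^2$, and $\|z^\mu\|_{L^4}\lesssim\mu^{-\si+\ve}$. Split the frequencies of $\ell_N$ into squares of side $\mu$. The products of the pieces with $z^\mu$ are almost orthogonal, so \eqref{str} gives
\begin{equation}\label{lz}
\|\ell_Nz^\mu\|_{L^2}\lesssim\mu^{-\si+2\ve}N^{2/3}b_N .
\end{equation}

Consider $\int W(\ell_M,\ell_\la)\ell_Nz^\mu$. A pair $(\eta_1,\eta_2)$ in the definition of $W$ contributes only if, for some frequency $(\tau,\xi)$ of $z^\mu$,
\[
\tau=|\eta_1|^2+|\eta_2|^2-|\eta_1+\eta_2+\xi|^2 .
\]
This forces $|\eta_1\cdot\eta_2|\lesssim\mu^2+\mu\la$. Since also $|\eta_1\cdot\eta_2|\leq\la^2$, we get
\begin{equation}\label{perp}
|\eta_1\cdot\eta_2|\leq C\mu\la .
\end{equation}
Let $W^\mu$ be the part of $W(\ell_M,\ell_\la)$ where \eqref{perp} holds, and let $R=\mu\la/M\geq1$. We claim that
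\begin{equation}\label{ang}
\|W^\mu\|_{L^2}\lesssim\la^{-2}R^\ve\|P_M\psi\|_{L^2}\|P_\la\psi\|_{L^2}.
\end{equation}
The proof is an angular decomposition, of the kind used in \cite{LO}.

By Plancherel's theorem, we may replace the symbol by $\la^{-2}$ and assume that $\hat\psi\geq0$. After that, enlarging the set of pairs $(\eta_1,\eta_2)$ can only increase the norm. Let $C_1$ be a large constant. If $M\leq C_1\mu$, then $\la\lesssim R$, and \eqref{ang} follows from \eqref{str}.

If $M>C_1\mu$, divide the plane into sectors of aperture $\sim\mu/M$. By \eqref{perp}, $\eta_1$ and $\eta_2$ are perpendicular up to an angle $O(\mu/M)$. So a sector $\Gamma$ for $\eta_1$ is paired with $O(1)$ sectors $\Gamma'$ for $\eta_2$, and conversely. Fix such a pair, and drop the constraint \eqref{perp}. Inside the disc of radius $\la$, the two sectors lie within $O(R)$ of two lines which meet at an angle of at least $\pi/4$. Cover them by squares $\Box$ and $\Box'$ from a grid of side $R$. By transversality, the sets $\Box+\Box'$ have bounded overlap. Orthogonality in $x$, and \eqref{str} on each square, bound the contribution of the pair by
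\[
\la^{-2}R^\ve\|P_\Gamma P_M\bar\psi\|_{L^2}\|P_{\Gamma'}P_\la\bar\psi\|_{L^2},
\]
where $P_\Gamma$ is the frequency projection onto $\Gamma$. Summing over the pairs by Cauchy--Schwarz proves \eqref{ang}.

By \eqref{lz} and \eqref{ang}, the total contribution of Case 3 is at most a constant times
\[
\sum_{\mu}\mu^{-\si+3\ve}\sum_\la\sum_{M\leq\la}\sum_{N\leq4\la}
\Big(\frac M\la\Big)^{\frac23-\ve}\Big(\frac N\la\Big)^{\frac23}b_Mb_Nb_\la\lesssim1 .
\]

\subsection{Proof of Lemma \ref{le:crit}}
The argument follows the critical theory of \cite{HTT}; see also Hirayama, \cite{Hi}, for conjugate nonlinearities with a derivative. Let $f_j=P_{N_j}u_j$ and $K=\max N_j$. We denote by $b_{j,N_j}$ the norm of $f_j$ in the space that appears in the lemma.

\textbf{Case 1: $(d,p)=(1,4)$.} We claim that
\begin{equation}\label{five}
\Big|\int f_0\cdots f_4\Big|\lesssim K^{-3/4}N_0^{1/4}\prod_j\|f_j\|_{Y^0}.
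\end{equation}
Apply Lemma \ref{le:nonres}. Suppose first that the factor which gains $K^{-1}$ is not $f_0$. Place $f_0$ in $L^{12}$ and the remaining three factors in $L^{36/5}$. By \eqref{str}, the cost is $N_0^{1/4}(K^{1/12})^3$.

If that factor is $f_0$, place it in $L^2_tL^4_x$, which costs $N_0^{1/4}$ by Bernstein's inequality. Place the other four in $L^8_tL^{16/3}_x$. Interpolation between $L^7$ and $L^\infty_tL^2_x$ shows that each of them costs $K^{1/16}$. This proves \eqref{five}.

In terms of the $b_{j,N_j}$, the right side of \eqref{five} is comparable to
\[
\Big(\frac{N_0}K\Big)^{1/12}b_{0,N_0}\prod_{j=1}^4\Big(\frac{N_j}K\Big)^{1/6}b_{j,N_j}.
\]
Summing over all $N_j\leq K$ leaves a product of five $l^2$ sequences in $K$, which is summable.

\textbf{Case 2: $(d,p)=(3,2)$.} We first prove a bilinear estimate. Let $v_1,v_2$ have spatial frequencies in balls of radius $O(N)$, with centers $\xi_1^*,\xi_2^*$ such that $|\xi^*_1-\xi^*_2|\sim K\geq N$. Then
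\begin{equation}\label{bil}
\|v_1v_2\|_{L^2}\lesssim N^{1/2}\Big(\frac NK+\frac1N\Big)^{1/32}\|v_1\|_{Y^0}\|v_2\|_{Y^0}.
\end{equation}
To see this, put $L=N^{3/2}K^{1/2}\geq N^2$. By \eqref{str}, \eqref{mod} and Bernstein's inequality,
\[
\|v_j\|_{L^4}\lesssim N^{1/4}\|v_j\|_{Y^0},\qquad
\|Q_{>L}v_j\|_{L^4}\lesssim N^{1/4}(N/K)^{1/8}\|v_j\|_{Y^0}.
\]
So we may replace each $v_j$ by $Q_{\leq L}v_j$. Input frequencies $\xi^*_j+\eta_j$ then produce the time frequency
\[
\tau=|\xi_1^*|^2+|\xi_2^*|^2+2\xi_2^*\cdot(\eta_1+\eta_2)+2(\xi_1^*-\xi_2^*)\cdot\eta_1+O(L).
\]
Thus the space-time frequency of the product determines the component of $\eta_1$ along $\xi_1^*-\xi_2^*$, up to $O(L/K)$. Cut the first ball into slabs $\Sigma$ of thickness $1+L/K$, orthogonal to this direction. The products $P_\Sigma v_1\cdot v_2$ are almost orthogonal.

A slab contains $O(hN^3)$ lattice points, where $h=N^{-1}+(N/K)^{1/2}$. Hence $\|P_\Sigma v_1\|_{L^\infty}\lesssim h^{1/2}N^{3/2}\|P_\Sigma v_1\|_{Y^0}$. Interpolation with \eqref{str} at $q=7/2$ gives
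\[
\|P_\Sigma v_1\|_{L^4}\lesssim h^{1/16}N^{1/4}\|P_\Sigma v_1\|_{Y^0}.
\]
H\"older's inequality and square summation in $\Sigma$ prove \eqref{bil}.

Now let $N=\min N_j$. The two largest $N_j$ are comparable, or else the integral vanishes. We claim that
\begin{equation}\label{three}
\Big|\int f_0f_1f_2\Big|\lesssim K^{-1}N^{1/2}\Big(\frac NK+\frac1N\Big)^{1/32}\prod_j\|f_j\|_{Y^0}.
\end{equation}
If $N\sim K$, use Lemma \ref{le:nonres} and \eqref{str} with $q=4$. If $N\ll K$, split the two high-frequency factors into cubes of side $N$. Each cube interacts with $O(1)$ others. In each interaction, the three frequency supports lie within $O(N)$ of $0$, $\xi^*$ and $-\xi^*$, for some $|\xi^*|\sim K$. Lemma \ref{le:nonres} gains $K^{-1}$ on one factor, and \eqref{bil} applies to the other two. Cauchy--Schwarz over the cubes gives \eqref{three}.

Finally, $(N_1N_2/N_0)^{1/2}\leq KN^{-1/2}$. So the right side of \eqref{three} is at most a constant times $(N/K+1/N)^{1/32}\prod b_{j,N_j}$. Sum first in $N\leq K$, and then use Cauchy--Schwarz in the two comparable indices.

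\section{Failure of well-posedness in all other cases}\label{sec:ill}

Let $\A$ be the Wiener algebra, with norm $\|f\|_\A=\sum|\hat f(\xi)|$. A smooth solution continues for as long as its $\A$ norm stays bounded. If $T\|\phi\|_\A^{p-1}$ is small, Picard iteration shows that the solution exists on $[0,T]$ and
\begin{equation}\label{wiener}
\sup_{t\leq T}\big\|u-e^{it\Delta}\phi-\cI F(e^{it\Delta}\phi)\big\|_\A\lesssim T^2\|\phi\|_\A^{2p-1}.
\end{equation}
For every positive integer $N$, the equation is invariant under
\begin{equation}\label{scale}
u(t,x)\mapsto N^{\frac2{p-1}}u(N^2t,Nx).
\end{equation}
There are four obstructions. The first two are variants of arguments from \cite{CCT} and \cite{IO}, \cite{K3}, which we include in order to cover every $F$. Throughout, $s<0$.

\subsection{Nonlinearities with a mixed term}\label{sec:mixed}
Suppose that $F$ is not of the form $au^p+c\bar u^p$. Then $F$ is not harmonic, so it violates the mean value property on some circle. By homogeneity, there is $z_0\in\mathbf C$ with
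\[
m:=\frac1{2\pi}\int_0^{2\pi}F(z_0+e^{iy})\,dy-F(z_0)\neq0 .
\]
Fix $T\leq1$. The data $\de(z_0+e^{iNx_1})$ converge to the constant $\de z_0$ in $H^s$ as $N\to\infty$. By \eqref{wiener}, the spatial means of the two solutions at time $T$ differ by $mT\de^p+O(\de^{2p-1})$, uniformly in $N$. So the data-to-solution map is discontinuous at $\de z_0$ for all small $\de>0$, and well-posedness fails.

From now on, $F=au^p+c\bar u^p$.

\subsection{The ranges $s<s_c$, and $s<-1$ for $(d,p)=(1,2)$}\label{sec:super}
Choose $|z_0|=1$ with $F(z_0)\neq0$. Let $h(y)=e^{iy}+e^{-i(p-1)y}$, so that $h^p$ has mean $p$. Let $D(x)$ be the average of $e^{i\xi\cdot x}$ over the lattice points $|\xi|\leq M$. This function is real, and $\|D\|_\A=\|D^p\|_\A=1$. For an integer $N>2pM$ and $0<A\leq N^{2/(p-1)}$, take
\[
\phi=Az_0\,h(Nx_1)D(x),\qquad T=\de N^{-2}.
\]
All frequencies of $\phi$ are $O(N)$. So \eqref{wiener} gives, with the error measured in $\A$,
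\[
P_{\leq pM}u(T)=TP_{\leq pM}F(\phi)+O(\de TA^p)=TA^p\big(pF(z_0)D^p+O(\de)\big).
\]
Fix a small $\de$. By Cauchy--Schwarz,
\[
\|u(T)\|_{H^s}\gtrsim A^pN^{-2}M^{s-\frac d2},\qquad\text{while}\qquad\|\phi\|_{H^s}\lesssim AN^sM^{-\frac d2}.
\]
If $s<s_c$, take $A=N^{2/(p-1)}$ and $N=kM$, with $k\to\infty$. Choose the integer $M$ so that $k^{2/(p-1)}M^{s-s_c}\sim\log k$. The two bounds become $\log k$ and $k^s\log k$. If $(d,p)=(1,2)$ and $s<-1$, take $M=1$ and $A=N\log N$. The bounds become $(\log N)^2$ and $N^{1+s}\log N$. In both cases we have norm inflation.

\subsection{Resonances of the holomorphic term}\label{sec:hol}
Let $a\neq0$ and $s_c\leq s<0$, and let $(d,p)$ be one of $(2,2)$, $(3,2)$, $(1,3)$, $(1,4)$. We use a resonant approximation, in the spirit of \cite{CDS}, on a finite set of modes which generates no further resonances. Call $(\eta_1,\dots,\eta_p)$ resonant if $|\sum\eta_j|^2=\sum|\eta_j|^2$. With $e_1,e_2$ the first two unit vectors, the tuples
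\[
(e_1,e_2),\qquad(-1,2,2),\qquad(-1,-1,3,5)
\]
are resonant for $p=2,3,4$, respectively. Let $\Sigma$ be the set of entries of the tuple, $\xi_*$ their sum with multiplicity, and $m$ the number of distinct permutations of the tuple.

These permutations are the only resonant tuples with entries in $\Sigma\cup\{\xi_*\}$. For $p=2$ this is clear. For $p=3$ the condition reads $\sum1/\eta_j=0$, with $\eta_j\in\{-1,2,3\}$. For $p=4$ it reads $\sum_{i<j}\eta_i\eta_j=0$, with $\eta_j\in\{-1,3,5,6\}$. This last sum is positive if $-1$ occurs zero, one or four times, and negative if it occurs three times. If it occurs twice, the condition is $(\eta_3-2)(\eta_4-2)=3$.

Let $\varphi=\sum_{\eta\in\Sigma}e^{i\eta\cdot x}$, and let $U$ be the solution with data $\de\varphi$. Put
\[
\tilde U(t)=\de e^{it\Delta}\big(\varphi+ma\,\de^{p-1}t\,e^{i\xi_*\cdot x}\big).
\]
Fix a large $k$, and let $0\leq t\leq k\de^{1-p}$. In $\cI F(\tilde U)$, the resonant terms add up to $\tilde U-\de e^{it\Delta}\varphi$. Each of the finitely many other terms, including all those from $c\bar u^p$, is a unimodular factor times
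\[
\de^p\int_0^tq(\de^{p-1}t')e^{int'}dt',
\]
where $q$ is a fixed polynomial and $n\in\Z\setminus\{0\}$. Integration by parts shows that this is $O_k(\de^p)$. Since $\|\tilde U\|_\A\lesssim_k\de$, Gronwall's inequality and a continuity argument show, for small $\de$, that $U$ exists on this interval and $\|U-\tilde U\|_\A\lesssim_k\de^p$. Therefore
\[
|\hat U(k\de^{1-p},\xi_*)|\geq\tfrac12|a|k\de .
\]

Now rescale $U$ by \eqref{scale}, with $\de=k^{-1/2}N^{-\frac2{p-1}-s}$. Since $s\geq s_c$, we have $\de\to0$ as $N\to\infty$. The new solution has $H^s$ norm $O(k^{-1/2})$ at time zero, and $\gtrsim k^{1/2}$ at time $k^{(p+1)/2}N^{(p-1)s}$. Taking $N$ large for each $k$ gives norm inflation.

\subsection{The resonance of order $2p-1$}\label{sec:zero}
Consider the cases (b) and (c), with $s<-\al$. Following Bejenaru and Tao, \cite{BT}, we use well-posedness at the endpoint to isolate one Picard iterate. For a fixed $T>0$, the solution map is analytic near the origin of $H^{-\al}$. For small smooth data, Taylor's formula therefore gives
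\begin{equation}\label{taylor}
u=u_1+u_p+u_{2p-1}+O(\|\phi\|^{2p}_{H^{-\al}})\qquad\text{in }C_TH^{-\al},
\end{equation}
where
\[
u_1=e^{it\Delta}\phi,\qquad u_p=\cI(c\bar u_1^p),\qquad u_{2p-1}=\cI(pc\,\bar u_1^{p-1}\bar u_p).
\]

Let $\Sigma=\{e_1,e_2,e_1+e_2\}$ in case (b), and $\Sigma=\{1,3,4\}$ in case (c). Put $\varphi=\sum_{\eta\in\Sigma}e^{i\eta\cdot x}$. For the data $\varphi$, and with $\xi=\sum\eta_j$,
\[
\bar u_p=i\bar c\sum_{\eta\in\Sigma^p}\frac{e^{-it\sum|\eta_j|^2}-e^{it|\xi|^2}}{\Omega(\eta)}\,e^{i\xi\cdot x}.
\]
So $H=pc\,\bar u_1^{p-1}\bar u_p$ is a trigonometric polynomial on $\T^{1+d}$. Since $0\notin\Sigma$, the terms with $e^{it|\xi|^2}$ do not contribute to its mean. That mean is $m=ip|c|^2\sum\Omega(\eta)^{-1}$, where the sum runs over all $\eta\in\Sigma^p$ and $\zeta\in\Sigma^{p-1}$ with
\[
\sum\eta_j=\sum\zeta_j,\qquad\sum|\eta_j|^2=\sum|\zeta_j|^2 .
\]
There are such solutions: $\eta=(e_1,e_2)$, $\zeta=e_1+e_2$ in case (b), and $\eta=(1,1,4)$, $\zeta=(3,3)$ in case (c). Hence $m\neq0$.

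Now take the data $\phi_N=\de N^\al\varphi(Nx)$, whose $H^{-\al}$ norm is $O(\de)$. The spatial mean of $u_1$ is zero, and that of $u_p$ is $O(N^{p\al-2})\to0$. Since $(2p-1)\al=2$,
\[
\hat u_{2p-1}(T,0)=\de^{2p-1}\int_0^T\hat H(N^2t,0)\,dt\longrightarrow mT\de^{2p-1}.
\]
Fix $\de$ small. By \eqref{taylor}, the spatial mean of the solution at time $T$ stays bounded away from zero as $N\to\infty$. On the other hand, $\|\phi_N\|_{H^s}\lesssim N^{\al+s}\to0$. Rescale by \eqref{scale} with an integer $k$, which multiplies the mean by $k^{2/(p-1)}$ and divides the time by $k^2$. Taking $N$ large for each $k$ gives norm inflation.

\subsection{Conclusion of the proof}
Suppose that \eqref{nls} is locally well-posed in $H^s$, with $s<0$. By Section \ref{sec:mixed}, $F=au^p+c\bar u^p$. By Section \ref{sec:super}, $s_c\leq s<0$. This forces $d(p-1)<4$, which leaves the five pairs $(d,p)$ of Theorem \ref{main}. If $(d,p)=(1,2)$, Section \ref{sec:super} also gives $s\geq-1$. For the other four pairs, Section \ref{sec:hol} gives $a=0$. Then $s\geq s_*$, by Section \ref{sec:zero} in the cases (b) and (c), and because $s_*=s_c$ in the cases (d) and (e). Each obstruction after the first was established in the form of norm inflation. This completes the proof of Theorem \ref{main}.

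\end{document}
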